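# Non-Schwarzschild black-hole metric in Einstein–Weyl gravity: a convergent analytical approximation for all horizon radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-Schwarzschild black hole of Einstein–Weyl gravity has no known closed form. Kokkotas, Konoplya and Zhidenko represented it by a continued fraction fitted to numerical data over a bounded range of horizon radii. We construct a sequence of analytical metrics that needs no numerical solution as input. We prove that it converges to the exact metric, with all derivatives, uniformly from the horizon to infinity. The result covers every static, spherically symmetric, asymptotically flat non-Schwarzschild black hole, whatever its radius and the sign of its mass. The metric of order $N$ is built from two polynomials, whose coefficients are fixed by a convex minimization and one monotone equation. Its error is $O(e^{-\lambda N^{2/3}})$, and no polynomial approximation in the same coordinate has a better exponent. We also give a computable error bound, and the two lowest orders in closed form.

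## I. Introduction

Tests of strong gravity need black-hole metrics that can be evaluated throughout the exterior with a known error. A basic example outside general relativity arises from the action

$$
I=\int d^4x\sqrt{-g}\,\left(R-\alpha C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\beta R^2\right),\qquad \alpha>0. \tag{1}
$$

Lü, Perkins, Pope and Stelle [1] reduced the study of its static black holes to the Einstein–Weyl case $\beta=0$ and found a non-Schwarzschild branch numerically. In terms of the horizon radius $r_0$, this branch crosses the Schwarzschild one at $p=r_0/\sqrt{2\alpha}\approx0.876$. Numerically it continues to smaller radii, and to larger radii with negative mass [2,3].

Kokkotas, Konoplya and Zhidenko [4] fitted the continued fraction of [5] to the numerical solution for $0.876\lesssim p\lesssim1.14$, with an observed error of about $0.1\%$. Further continued-fraction [6] and homotopy [7] approximations followed. Podolský, Švarc, Pravda and Pravdová [8] found the horizon series to all orders, with one parameter left to be tuned numerically. To our knowledge, none of these schemes has been proved to converge in the whole exterior. Recently Goldstein and Jejjala [9] gave a computer-assisted proof of existence at and near $p=1$. Their metric consists of a horizon series, a validated numerical orbit and an asymptotic tail.

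Here we obtain a single approximation scheme that converges for every non-Schwarzschild black hole. In the conformal coordinates of [8], the reduced action is convex in the conformal metric once the conformal factor has been eliminated. One scalar equation remains. We write it as an integral identity and show that it is strictly monotone, uniformly in the order of approximation. The general tools of convex minimax theory that we use are standard [10].

Section II sets up the equations and their behavior at infinity. Section III derives the minimum principle and defines the approximation. Section IV contains the main result, Theorem 4, followed by the error bound and a comparison with known values. Section V discusses the scope of the result.

## II. Static solutions of the Einstein–Weyl equations

### A. Conformal form of the metric

We set $\beta=0$ and $2\alpha=1$, so that $p=r_0$. By a *black hole* we mean a solution

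$$
ds^2=-h(r)\,dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2 \tag{2}
$$

with the following properties. The functions $h,f$ are smooth and positive for $r>r_0$, and analytic with simple zeros at $r_0$. As $r\to\infty$, we have $f\to1$, $rf_r\to0$ and $rh_r/h\to0$.

For a constant $a>0$, define $z$, $F$ and $W$ by

$$
\frac{dz}{dr}=-\frac{a}{r^2}\sqrt{\frac hf},\qquad F=\frac{a^2h}{r^2},\qquad W=\frac{2-F''}{6}. \tag{3}
$$

A prime denotes $d/dz$. Equations (3.4), (3.1) and (3.2) of [8], with $\Omega=r$, $\mathcal H=-F$ and $k=1/2$, read

$$
(Fr')'=Wr, \tag{4}
$$

$$
W''=rr''-2r'^2, \tag{5}
$$

$$
F'(W'-rr')-3Fr'^2+r^2-2W+3W^2=0. \tag{6}
$$

We show below that $h$ has a positive limit, which we normalize to one. We choose $a$ and the origin of $z$ so that infinity is at $z=0$ and the horizon is at $z=1$. Writing $F=z^2g$, we have

$$
r=\frac{a\psi}{z},\qquad h=\psi^2g,\qquad f=g\left(1-\frac{z\psi'}{\psi}\right)^2. \tag{7}
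$$

These are essentially the compactified variables of [9]. We label a black hole by

$$
\theta=-g'(1)=4\pi aT>0,\qquad c=1-\theta,
$$

where $T$ is the Hawking temperature. The Schwarzschild solution has $\psi=1$, $g=1-z$ and $\theta=1$.

### B. Behavior at infinity

Throughout, $C$ and $\lambda$ denote positive constants that may depend on the black hole and may change from line to line.

**Lemma 1.** *The functions $g,\psi$ are analytic on $(0,1]$. They extend analytically to small $z$ with $|\arg z|<\pi/6$, where*

$$
\psi=1+O(e^{-\lambda/|z|}),\qquad g=1-2Mz/a+O(e^{-\lambda/|z|}) \tag{8}
$$

*and $M$ is the mass. Unless the solution is Schwarzschild, $r^{-1}\ln|(h/f)_r|\to-1$ as $r\to\infty$.*

*Proof.* Equations (3)–(5) form a regular analytic system where $F>0$. This gives analyticity outside the horizon, and at the horizon it holds by assumption.

Put $w=1-f$, $X=r^2G^r{}_r=rfh_r/h-w$ and $V=r(G^t{}_t+G^r{}_r)/2$, where $r^2G^t{}_t=rf_r-w$. All three tend to zero. Equation (4) says that $W=rV+w$, and (6) becomes

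$$
(X-2+3w)\,rW_r=r^2X+2W-3W^2 .
$$

Together with the Bianchi identity for $R=0$, this gives

$$
\begin{aligned}
X_r&=-2V+\frac{(X+w)(V-X/r)}{1-w},\\
V_r&=\frac Vr-\frac X{r^2}+\frac{X-3V^2+(2-6w)V/r+wX/r^2}{X-2+3w},\\
(rw)_r&=X-2rV,\qquad \left(\ln\frac hf\right)_r=\frac{2(X-rV)}{rf}.
\end{aligned} \tag{9}
$$

Thus $X_\pm=X\mp2V$ obey $(X_\pm)_r=\pm X_\pm+E_\pm$. Here $E_\pm$ are linear combinations of $X_+$ and $X_-$, with coefficients that are analytic in $(1/r,w,X,V)$ and vanish at the origin.

For large $r$ the function $X_+^2-X_-^2$ is nondecreasing and tends to zero, so $|X_+|\le|X_-|$. If $X_-$ vanishes at a large radius, then $X=V=0$ identically and the solution is Schwarzschild. Otherwise the bounded ratio $\varrho=X_+/X_-$ satisfies $\varrho_r=2\varrho+o(1)$, and hence tends to zero. It follows that $X/V\to2$ and $(\ln|X_-|)_r\to-1$. By (9), the limits of $rw$ and $\ln(h/f)$ exist, and the last assertion of the lemma holds. We call the first limit $2M$.

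For the complex extension we use the usual integral equations for a stable manifold, as is done on the real axis in [9]:

$$
X_-=e^{r_1-r}X_-(r_1)+\int_{r_1}^re^{\rho-r}E_-\,d\rho,\qquad X_+=-\int_r^{r+\infty}e^{r-\rho}E_+\,d\rho,
$$

$$
rw=2M-\int_r^{r+\infty}(X-2\rho V)\,d\rho .
$$

Consider analytic $X_\pm$ in $|\arg(r-r_1)|\le\pi/4$, with norm $\sup e^{(\mathrm{Re}\,r-r_1)/2}|X_\pm|$ at most $\epsilon$. Define $w$ by the last formula and integrate along straight paths. The integral operators are bounded uniformly in $r_1$, and $E_\pm$ have Lipschitz constant $O(\epsilon+1/r_1)$. For small $\epsilon$ and large $r_1$ the map is therefore a contraction of this ball.

The same contraction on the real half-line shows that the fixed point extends our solution. Hence $h/f-1$, $f-1+2M/r$ and $a/z-r$ are exponentially small in the sector. Inverting $z(r)$ in a smaller sector gives (8). ∎

## III. Analytical form of the black-hole metric

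### A. A minimum principle

Fix $\theta>0$. From now on the exact solution carries a star, and $A$ stands for $a^2$. Integrals, the scalar product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ refer to $L^2(0,1)$.

Call a function a *seed* if it has the form

$$
g=(1-z)(1-cz)+z(1-z)^2u(z) \tag{10}
$$

with $u$ smooth on $[0,1]$. By Lemma 1, $g_*$ is a seed. To each seed we attach the functions $\delta$ and $U$ through

$$
W=\frac{2-(z^2g)''}{6}=\frac c3+\theta z+\delta,\qquad U=\frac{g'}{z}+\frac{W}{z^2}=-\frac z6\left[(1-z)^2u\right]''. \tag{11}
$$

The function $z^2g-\theta z^2(1-z)$ has double zeros at both ends, and its second derivative is $-6\delta$. So $\delta$ determines $g$ and is orthogonal to $1$ and $z$.

Let $P_j$ be the Legendre polynomials shifted to $[0,1]$. Thus $P_2=6z^2-6z+1$ and $\|P_j\|^2=1/(2j+1)$. The seed $g_0$ with $u=0$ has

$$
U=0,\qquad \delta_0=-\frac c3P_2,\qquad n^2:=\|\delta_0\|^2=\frac{c^2}{45}.
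$$

For smooth $\varphi$ with $\varphi(0)=1$, define

$$
Y(g,\varphi)=\int\left[g\varphi'^2+U(\varphi^2-1)\right]. \tag{12}
$$

This is affine in $g$. If $\varphi=1+O(z^4)$, let $\tau_\varphi$ be the function orthogonal to $1$ and $z$ with

$$
\tau_\varphi''=\frac{\varphi\varphi''-2\varphi'^2}{z^2}+\frac{2\varphi\varphi'}{z^3}.
$$

Then for any two seeds

$$
Y(\tilde g,\varphi)-Y(g,\varphi)=2\langle\tau_\varphi,\tilde\delta-\delta\rangle . \tag{13}
$$

Indeed, after two integrations by parts each side equals $-\frac13\int(\tilde g-g)z^2\tau_\varphi''$.

**Proposition 2.** *Let $y_*=\int U_*$ and $Q(\varphi)=\int g_*\psi_*^2\,[(\varphi/\psi_*)']^2$. Every black hole satisfies $2M=a_*(1+c+6y_*)$ and*

$$
Y(g_*,\varphi)=-y_*+Q(\varphi), \tag{14}
$$

$$
-Y(g,\psi_*)=y_*-\frac2{A_*}\langle\delta_*,\delta-\delta_*\rangle\quad\text{for every seed }g, \tag{15}
$$

$$
A_*(c+6y_*)=S(\delta_*),\qquad S(\delta):=\frac{c(1+\theta)}3-2\theta\langle P_2,\delta\rangle+6\langle(1-z)\delta,\delta\rangle . \tag{16}
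$$

*Proof.* By (11), $y_*=-u_*(0)/6$. Comparing $g_*'(0)$ in (8) and (10) gives the mass formula.

For any seed and any smooth $v$, integration by parts gives the classical Jacobi identity

$$
Y(g,\varphi)=\int g(\varphi'-v\varphi)^2+\int\left[U-(gv)'-gv^2\right]\varphi^2-v(0)-\int U. \tag{17}
$$

Equation (4) is $(g_*\psi_*')'=U_*\psi_*$. Taking $v=\psi_*'/\psi_*$, which vanishes at $z=0$, proves (14). Equation (5) is $\delta_*=A_*\tau_{\psi_*}$, so (13) proves (15).

For (16) we drop the stars and put

$$
Z=W-\tfrac12r^2,\qquad G=F-\tfrac14F'^2-2FW-\tfrac12Fr^2 .
$$

Then $G'=F'Z-2FZ'-3Frr'$. Equation (5) gives $Z''=-3r'^2$. Using (4) and then (6), we find

$$
G''=(2-6W)Z-F'Z'+3Fr'^2-3Wr^2=-3W^2 .
$$

The boundary values are $G(0)=-A/2$, $G'(0)=A(1+c+6y)/2$ and $G(1)=-\theta^2/4$. Taylor's formula therefore gives

$$
A(c+6y)=6\int(1-z)W^2-\frac{\theta^2}2 .
$$

Inserting (11) turns the right side into $S(\delta)$. ∎

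By (14) and (15), the functional

$$
J(g)=\|\delta\|^2+A\,y(g),\qquad y(g)=\sup_\varphi\,[-Y(g,\varphi)] \tag{18}
$$

satisfies $J(g)\ge J(g_*)+\|\delta-\delta_*\|^2$ at $A=A_*$. Thus $g_*$ is its unique minimizer, and (16) is the extra condition that fixes $A$.

If $\theta=1$, then $J(g_0)=0$. Since $J\ge0$, this forces $g_*=1-z$, and then $\psi_*=1$. So non-Schwarzschild black holes have $\theta\ne1$, which we assume from now on.

### B. The approximation of order N

Let $\mathcal G_N$ be the set of seeds whose $u$ is a polynomial of degree less than $N$. Let $\Phi_N$ be the set of polynomials of degree at most $N$ with $\varphi(0)=1$. The approximation is defined in three steps.

1. For each $A>0$, minimize (18) over $\mathcal G_N$, with the supremum taken over $\Phi_N$. Denote the values at the minimum by $\delta(A)$ and $y(A)$.
2. Determine $A_N=a_N^2$ from

$$
q(A):=c+6y(A)-\frac{S(\delta(A))}{A}=0. \tag{19}
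$$

3. Let $g_N$ be the minimizer at $A_N$, and let $\psi_N$ minimize the quadratic function $Y(g_N,\cdot)$ on $\Phi_N$. Insert $a_N,g_N,\psi_N$ into (7).

All the integrals involved are integrals of polynomials, and the only input is $\theta$.

The next lemma shows that $A_N$ and $g_N$ are uniquely defined. Put

$$
\mathcal I=\left[\frac{1+\theta}5,\ \frac{1+\theta}3+\frac{2(\theta+|c|)}{15}\right],\qquad
\Lambda=\begin{cases}(28+11\theta)/60,&\theta>1,\\ (43\theta-4)/60,&1/10\le\theta<1,\\ 1/675,&0<\theta<1/10.\end{cases}
$$

**Lemma 3.** *In step 1, replace $\mathcal G_N$ by any finite-dimensional affine family of seeds that contains all constant $u$. Replace $\Phi_N$ by any set of smooth functions with $\varphi(0)=1$ that contains $\varphi=1$. Then the minimizer exists and is unique for each $A$, and $q$ has exactly one positive zero, which lies in $\mathcal I$. For $A_1,A_2\in\mathcal I$,*

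$$
|q(A_1)-q(A_2)|\ge\Lambda|c|\left|\frac1{A_1}-\frac1{A_2}\right|,\qquad \|\delta(A_1)-\delta(A_2)\|\le n\left|\ln\frac{A_1}{A_2}\right|. \tag{20}
$$

*Proof.* As a supremum of affine functions, $y$ is convex and lower semicontinuous. It is nonnegative because $Y(g,1)=0$, and $y(g_0)=0$ because $g_0\ge0$. Hence $J$ has a unique minimizer. Varying it toward any other seed $\tilde g$ of the family gives

$$
2\langle\delta,\tilde\delta-\delta\rangle+A(\tilde y-y)\ge0. \tag{21}
$$

Write $s=\|\delta\|^2=\sigma n^2$. The choice $\tilde g=g_0$ yields

$$
s+\tfrac12Ay\le\langle\delta_0,\delta\rangle,\qquad\text{so}\qquad \sigma\le1,\quad Ay\le n^2/2. \tag{22}
$$

Inserting these bounds in (19), we obtain

$$
-\frac{2(\theta+|c|)}{15}\le\frac{Aq}{c}-A+\frac{1+\theta}3\le\frac{2|c|}{15}.
$$

Since $|c|<1+\theta$, the function $q/c$ is negative to the left of $\mathcal I$ and positive to the right of it.

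Next apply (21) to the minimizers at $A_1$ and $A_2$, in both orders. With $\Delta=\delta(A_2)-\delta(A_1)$, this gives

$$
-\frac2{A_1}\langle\delta(A_1),\Delta\rangle\le y(A_2)-y(A_1)\le-\frac2{A_2}\langle\delta(A_2),\Delta\rangle .
$$

In particular $\|\Delta\|^2\le(A_2/A_1-1)\langle\delta(A_1),\Delta\rangle$. So $\delta$, $y$ and $q$ are locally Lipschitz in $A$, and $q$ has a zero in $\mathcal I$. For almost every $A$, the derivative $\xi=A\,d\delta/dA$ satisfies

$$
\|\xi\|^2\le\langle\delta,\xi\rangle,\qquad A^2\frac{dy}{dA}=-2\langle\delta,\xi\rangle .
$$

The first relation gives $\|\xi\|\le n$, which proves the second estimate in (20). It also says that $\xi=\delta/2+\zeta$ with $\|\zeta\|\le\sqrt s/2$. Differentiating (19), we find

$$
A^2\frac{dq}{dA}=\frac{c(1+\theta)}3-\theta\langle P_2,\delta\rangle-6s+\langle2\theta P_2-12(2-z)\delta,\zeta\rangle .
$$

By (22), $-\operatorname{sgn}(c)\langle P_2,\delta\rangle\ge\sigma|c|/15$. Also $2|\langle P_2,\zeta\rangle|\le\sqrt\sigma\,|c|/15$, and $\sqrt\sigma-\sigma\le1/4$. Therefore

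$$
\operatorname{sgn}(c)\,A^2\frac{dq}{dA}\ge|c|\,\frac{20+19\theta}{60}-6\operatorname{sgn}(c)\,s-6\sqrt s\,\|(2-z)\delta\|. \tag{23}
$$

The last two terms together are at least $-6n^2$ if $c<0$, and at least $-18n^2$ if $c>0$. So the right side is at least $\Lambda|c|$ for $\theta\ge1/10$. Appendix A proves the same bound on $\mathcal I$ for $\theta<1/10$. Integration gives the first estimate in (20), and with it the uniqueness of the zero. ∎

### C. The two lowest orders

For $N=0$ we have $u=0$, $\psi_0=1$ and $S(\delta_0)=2c(1+\theta)/5$. The metric has the Reissner–Nordström form

$$
h=f=\left(1-\frac ar\right)\left(1-\frac{ca}r\right),\qquad a^2=\frac{2(1+\theta)}5,\qquad M=\frac{a(2-\theta)}2. \tag{24}
$$

Even at this order the branch crosses the Schwarzschild one at $\theta=1$, and the mass changes sign at $\theta=2$.

For $N=1$, $u$ is constant and $\varphi=1+bz$. Then

$$
\delta=\delta_0-\frac u6(P_2+P_3),\qquad Y=\frac{2+\theta}6b^2-\frac29ub,\qquad y=\frac{2u^2}{27(2+\theta)},
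$$

$$
\|\delta\|^2=\frac{c^2+cu}{45}+\frac{u^2}{105},\qquad S=\frac{2c(1+\theta)}5+\frac u{15}-\frac{cu}{35}+\frac{u^2}{70}.
$$

Put $u=-c\nu$. Step 1 gives $1/\nu=6/7+20A/[3(2+\theta)]$, and steps 2 and 3 give

$$
\begin{gathered}
g_1=(1-z)\left[1-cz-c\nu z(1-z)\right],\qquad \psi_1=1-\frac{2c\nu z}{3(2+\theta)},\\
a_1^2=\frac{2(1+\theta)}5-\frac\nu{15}-c\left(\frac{4\nu}{105}-\frac{\nu^2}{14}\right).
\end{gathered} \tag{25}
$$

Here $\nu$ is the only root in $(0,1)$ of

$$
30c\nu^3-(28+16c)\nu^2+(276+222\theta)\nu-63(2+\theta)=0 .
$$

At any order, the horizon radius, temperature and mass are approximated by $a_N\psi_N(1)$, $\theta/(4\pi a_N)$ and $a_N[1+c+6y(A_N)]/2$.

## IV. Accuracy of the approximation

### A. Convergence in the whole exterior

**Theorem 4.** *Take any non-Schwarzschild black hole, and construct $a_N,g_N,\psi_N$ from its value of $\theta$. There is $\lambda>0$ such that, for every $j$ and all large $N$,*

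$$
|a_N-a_*|+\|g_N-g_*\|_{C^j[0,1]}+\|\psi_N-\psi_*\|_{C^j[0,1]}\le C_j\,e^{-\lambda N^{2/3}}. \tag{26}
$$

*The exponent is optimal: no polynomials of degree $N$ approximate $\psi_*$ uniformly with error $O(e^{-\lambda N^{\kappa}})$ for any $\kappa>2/3$.*

The map $z\mapsto r_0/r$ is a diffeomorphism of $[0,1]$. Hence the quantities approximated in [4], namely $h/x$ and $h/f$ as functions of $x=1-r_0/r$, converge at the same rate with all derivatives. So do $r_0$, $T$ and $M$. In particular, for large $N$ the approximate metric has a nondegenerate horizon and a regular exterior.

*Proof.* Write $\varepsilon_N=e^{-\lambda N^{2/3}}$. Square roots and powers of $N$ are absorbed by decreasing $\lambda$.

*Step 1: comparison polynomials.* This step is a version of the known Chebyshev estimates for a singular endpoint [11]. Let $k$ be either $u_*$ or $(\psi_*-1)/z^4$, and put $K(t)=k(\sin^2(t/2))$.

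By Lemma 1, $K$ is analytic away from $t\in2\pi\mathbb Z$. Near $t=0$ it is an analytic function plus a remainder of size $O(e^{-\lambda/|t|^2})$ in a double sector around the real axis. Cauchy's estimate on discs of radius proportional to $|t|$ bounds the $j$th derivative of the remainder by

$$
C^{j+1}j!\,|t|^{-j}e^{-\lambda/t^2}\le C^{j+1}(j!)^{3/2}.
$$

The $m$th cosine coefficient of $K$ is therefore at most $C^{j+1}(j!)^{3/2}m^{-j}$ for every $j$. Optimizing in $j$ gives $Ce^{-\lambda m^{2/3}}$.

Now $\cos mt$ is a polynomial of degree $m$ in $z$, whose $j$th derivative is at most $(2m^2)^j$ on $[0,1]$. Truncating the cosine series thus gives $\tilde g\in\mathcal G_N$ and $\tilde\psi=1+O(z^4)\in\Phi_N$ such that $\tilde u-u_*$ and $(\tilde\psi-\psi_*)/z^4$ are $O(\varepsilon_N)$ in every $C^j$. In particular,

$$
\|\tilde\delta-\delta_*\|+Q(\tilde\psi)+\|\tau_{\tilde\psi}-\delta_*/A_*\|\le C\varepsilon_N. \tag{27}
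$$

*Step 2: stability of $Y$.* Put $\chi=\varphi/\psi_*$. Since $\chi(0)=1$, the Cauchy–Schwarz inequality gives $(\chi-1)^2\le|\ln(1-z)|\int(1-z)\chi'^2$. Also $g_*\psi_*^2\ge(1-z)/C$. Hence

$$
\|\chi-1\|^2\le\int(1-z)\chi'^2\le CQ(\varphi). \tag{28}
$$

If $\|u-u_*\|_{C^2}\le\eta$, then $|g-g_*|\le\eta(1-z)$ and $|U-U_*|\le C\eta$. From (12), (14) and (28) we obtain

$$
\left|Y(g,\varphi)+y_*-Q(\varphi)\right|\le C\eta\,[1+Q(\varphi)]. \tag{29}
$$

*Step 3: the minimizer at $A=A_*$.* Let $J_N$ be the functional of order $N$ at $A_*$, and put $J_*=\|\delta_*\|^2+A_*y_*$. For large $N$, (27) and (29) give

$$
J_N(\tilde g)\le J_*+C\varepsilon_N .
$$

For any $g\in\mathcal G_N$, test the supremum with $\tilde\psi$. Equations (13), (14) and (27) give

$$
J_N(g)\ge J_*+\|\delta-\delta_*\|^2-C\varepsilon_N\left(1+\|\delta-\delta_*\|\right).
$$

So at the minimum both $\|\delta(A_*)-\delta_*\|$ and $|J_N-J_*|$ are $O(\varepsilon_N)$, and hence so is $|y(A_*)-y_*|$. By (16), $|q(A_*)|\le C\varepsilon_N$.

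*Step 4: the scale.* Apply Lemma 3 to the affine span of $g_*$ and $\mathcal G_1$, with all smooth $\varphi$ allowed. By Proposition 2, $A_*$ is the zero of $q$ for that family, so $A_*\in\mathcal I$. Now apply (20) at order $N$, where the constants do not depend on $N$. We obtain

$$
|A_N-A_*|+\|\delta_N-\delta_*\|\le C\varepsilon_N .
$$

*Step 5: uniform norms.* A polynomial $P$ of degree $m$ obeys the Markov and Nikol'skii inequalities [12], which combine to give

$$
\sup_{[0,1]}|P^{(j)}|\le(2m^2)^j(m+1)\|P\|.
$$

Apply this to $\delta_N-\tilde\delta=-\frac16[z^3(1-z)^2(u_N-\tilde u)]''$. Division by $z^3(1-z)^2$ costs a fixed number of derivatives, so $u_N-u_*=O(\varepsilon_N)$ in every $C^j$.

Thus (29) holds for $g_N$ with $\eta=C\varepsilon_N$. For large $N$ it shows that $Y(g_N,\cdot)$ is coercive on $\Phi_N$, so $\psi_N$ is unique. Combined with $Y(g_N,\psi_N)\le Y(g_N,\tilde\psi)$, it also gives $Q(\psi_N)\le C\varepsilon_N$. Then (28) gives $\|\psi_N-\tilde\psi\|\le C\varepsilon_N$, and the polynomial inequality completes the proof of (26).

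*Step 6: optimality.* Suppose that the better rate holds. We may assume $2/3<\kappa<1$. Then the cosine coefficients of $K(t)=\psi_*(\sin^2(t/2))-1$ are $O(e^{-\lambda m^\kappa})$, so $|K^{(j)}|\le C^{j+1}(j!)^{1/\kappa}$.

All derivatives of $K$ vanish at $t=0$, by (8). Taylor's formula, optimized in the order, bounds $K$ and its first two derivatives by $C\exp(-\lambda|t|^{-\kappa/(1-\kappa)})$. Since $t^2\sim4a_*/r$ and $\kappa/(1-\kappa)>2$, this decays faster than every exponential of $r$. By (7), so does $(h/f)_r$, which contradicts Lemma 1. ∎

### B. A computable error bound

The constants in (26) are not explicit. The error of a given trial metric can nevertheless be bounded without knowing the solution. We use a duality gap, in the manner of Prager and Synge [13].

**Proposition 5.** *Choose $A\in\mathcal I$, a seed $g\ge0$, a function $\varphi=1+O(z^4)$, and a smooth $v$ with $(gv)'+gv^2\le U$. Put*

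$$
\bar y=v(0)+\int U,\qquad E^2=\|\delta-A\tau_\varphi\|^2+A\left[\bar y+Y(g,\varphi)\right].
$$

*Then a black hole with the same $\theta$ satisfies*

$$
\left|\frac A{A_*}-1\right|\le\frac{|A(c+6\bar y)-S(\delta)|+18E^2+(2\theta+8|c|)E/\sqrt5}{\Lambda|c|},
$$

$$
\|\delta-\delta_*\|\le E+n\left|\ln\frac A{A_*}\right| .
$$

*Proof.* Use Lemma 3 for the affine span of $g$, $g_*$ and $\mathcal G_1$, with all smooth test functions allowed. Let $\hat g$ be the minimizer at $A$.

By (17), $J(g)\le\bar J:=\|\delta\|^2+A\bar y$. Testing the supremum with $\varphi$ and using (13) gives

$$
J(\hat g)\ge\|\delta\|^2-AY(g,\varphi)+\|\hat\delta-\delta\|^2+2\langle\delta-A\tau_\varphi,\hat\delta-\delta\rangle\ge\bar J-E^2 .
$$

By (21), $J(g)-J(\hat g)\ge\|\delta-\hat\delta\|^2$. Hence $\|\delta-\hat\delta\|\le E$ and $|J(\hat g)-\bar J|\le E^2$. Now

$$
Aq(A)=Ac-\frac{c(1+\theta)}3+6J(\hat g)+2\theta\langle P_2,\hat\delta\rangle-6\langle(2-z)\hat\delta,\hat\delta\rangle .
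$$

Replacing $J(\hat g)$ and $\hat\delta$ by $\bar J$ and $\delta$ turns the right side into $A(c+6\bar y)-S(\delta)$. The change is at most $6E^2+2\theta E/\sqrt5+12(2n+E)E$. Since $q(A_*)=0$, both claims follow from (20). ∎

Along the sequence of approximations these bounds tend to zero at the rate (26). To see this, take $A=A_N$ and $g=g_N$, obtain $\varphi$ by deleting the terms of degree one to three from $\psi_N$, and put

$$
v=\frac{\psi_N'}{\psi_N}+\frac{\eta\,(1-z)}{g_N\psi_N^2}.
$$

The last term changes $(gv)'+gv^2$ by $-\eta/\psi_N^2+O(\eta^2)$. By Theorem 4, the required inequality therefore holds with $\eta=O(\varepsilon_N)$.

### C. Comparison with known values

The table evaluates the closed formulas (24) and (25). The last three rows use the solution certified in [9]. In the notation of that paper, $\theta=1/R=1.43426$, $a=1/A_\infty$ and $2M/a=-\beta$.

| Quantity | $N=0$ | $N=1$ | Published value |
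|---|---|---|---|
| $r_0$ at the branch crossing | 0.894 | 0.880 | 0.876 [4] |
| $r_0$ at zero mass | 1.095 | 1.154 | 1.14 [4] |
| $a$ at $\theta=1.43426$ | 0.9868 | 0.9751 | 0.9685 [9] |
| $r_0$ at $\theta=1.43426$ | 0.9868 | 1.0056 | 1 [9] |
| $M$ at $\theta=1.43426$ | 0.2791 | 0.2775 | 0.2755 [9] |

At the crossing, the next two orders give $0.8780$ and $0.8763$ (Appendix B). None of the published values enters the construction, and the proofs do not depend on this comparison.

## V. Discussion

We have shown that every non-Schwarzschild black hole of Einstein–Weyl gravity is the limit of an explicit sequence of analytical metrics, determined by the single number $\theta$. The fit of [4] has a fixed, numerically estimated accuracy on a bounded interval of radii. The present scheme reaches any prescribed accuracy at any radius, and it needs no shooting. Its convergence rate is set by the Yukawa tail and is optimal for polynomials in $z$.

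Three limitations should be stated.

- Theorem 4 applies to each black hole that exists. We have not proved that one exists for every $\theta$. Existence is rigorous near $p=1$ [9], and the rest of the branch is known numerically [1–3].
- The orders $N=0,1$ are less accurate than the fit of [4] within its range. At finite order, the post-Newtonian coefficients equal their Einstein values only up to the approximation error.
- The constants in (26) need not be uniform as $\theta\to0$ or $\theta\to\infty$.

Since all derivatives converge, the approximations can be used for curvature, circular orbits and effective potentials of perturbations. Trial functions that contain the Yukawa exponential may converge faster, and Lemma 3 and Proposition 5 apply to them unchanged.

## Appendix A: The slope estimate for θ < 1/10

Here $0<c<1$, and every $A\in\mathcal I$ is less than $1/2$. Take the seed $\tilde g$ with $u=-c/5$. It has

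$$
\tilde\delta=\frac c{30}(P_3-9P_2),\qquad \|\tilde\delta\|^2=\frac{143c^2}{7875},\qquad \tilde U=\frac{cz}{15},\qquad \tilde g\ge\frac45(1-z)^2 .
$$

For $\varphi=1+\chi$, drop the nonnegative term $\tilde U\chi^2$ in (12) and integrate the linear term by parts. This gives

$$
Y(\tilde g,\varphi)\ge\int\left[\frac45(1-z)^2\chi'^2+\frac c{15}(1-z^2)\chi'\right]\ge-\frac{c^2}{720}\int(1+z)^2=-\frac{7c^2}{2160}.
$$

Inequality (21) now yields

$$
\sqrt s\left(\sqrt s-\|\tilde\delta\|\right)\le\frac{7c^2}{8640}<0.000811\,c^2 .
$$

We have $\|\tilde\delta\|<0.13476\,c$. If $\sigma\ge8/9$, then $\sqrt s>0.14054\,c$, and the left side exceeds $0.000812\,c^2$. Hence $\sigma<8/9$.

Put $\ell=z-1/2$. Since $|\ell|\le1/2$,

$$
6s+6\sqrt s\,\|(2-z)\delta\|\le\tfrac{21}2s+2\|(2-z)\delta\|^2\le\tfrac{31}2s-6\langle\ell\delta,\delta\rangle .
$$

Split $\delta=\delta_\parallel+\delta_\perp$, where $\delta_\parallel$ is the component along $P_2$. From $\ell P_2=(3P_3+2P_1)/10$ we get

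$$
6|\langle\ell\delta,\delta\rangle|\le\frac{18}{\sqrt{35}}\|\delta_\parallel\|\|\delta_\perp\|+3\|\delta_\perp\|^2\le\frac s2+\frac{36}5\|\delta_\perp\|^2 .
$$

By (22), $s\le n\|\delta_\parallel\|$, so $\|\delta_\perp\|^2\le s(1-\sigma)$. Therefore

$$
6s+6\sqrt s\,\|(2-z)\delta\|\le n^2\sigma\left[16+\tfrac{36}5(1-\sigma)\right]\le\frac{224}{675}c^2 .
$$

The last step uses $\sigma<8/9$ and the fact that the middle expression increases with $\sigma$ on $[0,1]$. The right side of (23) is thus at least $c/3-224c/675=c/675$.

## Appendix B: Higher orders at the branch crossing

As $\theta\to1$, we have $u=O(c)$ and the functional becomes quadratic. In the basis $1,z,z^2$ for $u$, write

$$
\|\delta\|^2=n^2+2c\,b^{T}u+u^{T}Du,\qquad y=u^{T}Hu
$$

to leading order. Equation (19) becomes

$$
A=\frac45-6\,b^{T}(D+AH)^{-1}b .
$$

For $N=3$,

$$
b=\begin{pmatrix}\frac1{90}\\[2pt]\frac2{315}\\[2pt]\frac1{252}\end{pmatrix},\quad
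D=\begin{pmatrix}\frac1{105}&\frac1{140}&\frac1{189}\\[2pt]\frac1{140}&\frac2{315}&\frac1{189}\\[2pt]\frac1{189}&\frac1{189}&\frac{10}{2079}\end{pmatrix},\quad
H=\begin{pmatrix}\frac{11}{432}&\frac1{135}&\frac7{2160}\\[2pt]\frac1{135}&\frac1{270}&\frac2{945}\\[2pt]\frac7{2160}&\frac2{945}&\frac{739}{529200}\end{pmatrix}.
$$

For $N=2$, keep the first two rows and columns and replace $1/270$ by $19/5400$. The roots are $A_2\approx0.7709$ and $A_3\approx0.7679$, and $r_0=\sqrt A$ in this limit.

## References

1. H. Lü, A. Perkins, C. N. Pope and K. S. Stelle, Phys. Rev. Lett. **114**, 171601 (2015); Phys. Rev. D **92**, 124019 (2015).
2. H. Lü, A. Perkins, C. N. Pope and K. S. Stelle, Phys. Rev. D **96**, 046006 (2017), arXiv:1704.05493.
3. A. Bonanno and S. Silveravalle, Phys. Rev. D **99**, 101501 (2019).
4. K. Kokkotas, R. A. Konoplya and A. Zhidenko, Phys. Rev. D **96**, 064007 (2017), arXiv:1705.09875.
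5. L. Rezzolla and A. Zhidenko, Phys. Rev. D **90**, 084009 (2014).
6. S. N. Sajadi, R. B. Mann, N. Riazi and S. Fakhry, Phys. Rev. D **102**, 124026 (2020); S. N. Sajadi and S. Ponglertsakul, arXiv:2501.01829.
7. J. Sultana, Eur. Phys. J. Plus **134**, 111 (2019).
8. J. Podolský, R. Švarc, V. Pravda and A. Pravdová, Phys. Rev. D **98**, 021502 (2018), arXiv:1806.08209.
9. K. Goldstein and V. Jejjala, arXiv:2609.21797 (2026).
10. I. Ekeland and R. Temam, *Convex Analysis and Variational Problems* (North-Holland, 1976).
11. J. P. Boyd, Math. Comp. **37**, 189 (1981).
12. R. A. DeVore and G. G. Lorentz, *Constructive Approximation* (Springer, 1993).
13. W. Prager and J. L. Synge, Quart. Appl. Math. **5**, 241 (1947).
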